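\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,a4wide,hyperref}

\swapnumbers
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{nota}[theo]{Notation}
\newcommand{\rem}{\medskip\noindent\textit{Remark.} }

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\Pj}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Four}{Four}
\DeclareMathOperator{\Hom}{Hom}
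\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\title[Nearby cycles at parahoric level]{On the stalks of the integral nearby cycles at parahoric level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the local models of unitary Shimura varieties of signature $(r,n-r)$ with parahoric level at a split place. We show that each stalk of their sheaves of nearby cycles $R^i\Psi(\Z_l)$ is the cohomology of the complement of explicit Plücker hyperplanes in a Grassmannian. We deduce that these stalks can contain torsion of any prime power order, so that the freeness known in signature $(1,n-1)$ fails in general for every $l$. At Iwahori level the stalks are the cohomology groups of the open positroid varieties. When $r$ and $n$ are coprime, the stalks at the most singular point are thus described by the rational $q,t$-Catalan numbers.
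\end{abstract}

\maketitle

\section*{Introduction}

The problem of determining the sheaves of nearby cycles $R^i\Psi$ of a Shimura variety with parahoric level goes back to Rapoport \cite{Ra}. For a unitary group of signature $(r,n-r)$ at a split place, it is a question about the local model of $GL_n$ defined in \cite{RZ}. Let us first review what is known.
\begin{itemize}
\item In signature $(1,n-1)$ the Iwahori model is semistable and the $R^i\Psi$ are explicit, cf.\ \cite{Ra}. Boyer \cite{Bo} has proved that in this signature the stalks of the $R^i\Psi(\Z_l)$ are free at every Drinfeld level.

\item In arbitrary signature, Haines and Ngô \cite{HN}, following Gaitsgory \cite{Ga}, proved Kottwitz's formula for the semisimple trace of Frobenius. Pappas and Zhu \cite{PZ} extended it to tamely ramified groups. This formula gives an alternating sum over $i$, in which torsion is invisible.

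\item Görtz and Haines \cite{GH} described the Jordan--Hölder factors of the perverse sheaf of nearby cycles over $\overline\Q_l$.

\item Individual cohomology sheaves have been reached through explicit blow-ups, which are available in few cases. This is how Görtz \cite{G2} treats $n=4$ and $n=5$.

\item In another direction, Snider \cite{Sn}, Knutson--Lam--Speyer \cite{KLS} and He--Lam \cite{HL} related the positroid stratification of the Grassmannian to the affine Schubert varieties that make up the special fibre of the Iwahori model.
\end{itemize}

We address two questions: what are the stalks of each $R^i\Psi(\Z_l)$ for arbitrary signature and parahoric level, and are they still free? Theorem \ref{theo-stalk} identifies every stalk, with its Galois action, with the cohomology of an explicit open subset of the Grassmannian. Theorem \ref{theo-torsion} answers the second question in the negative: for every prime $l$, there is $l$-power torsion of arbitrarily large order. Our examples have lattice chains of period $10$. At Iwahori level we prove freeness for $r=2$, and we do not decide whether it holds for all $r$.

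The paper is arranged as follows. Section \ref{sec-model} recalls the local models and states the two theorems. The first is proved in \S\ref{sec-stalk}: we adjoin a variable so that each chart becomes a cone over the ring of integers, and apply a theorem of Richarz. The second is proved in \S\ref{sec-torsion}, where the Fourier transform shows that the homology of the variety of triples of rank one matrices with sum zero is a direct summand of a stalk. In \S\ref{sec-iwahori} we specialize to Iwahori level and use the work of Galashin and Lam. The appendix collects the general results on sheaves that we need.

\tableofcontents

\section{Local models and their charts}\label{sec-model}

\subsection{Reminders on the local models of $GL_n$}\label{para-model}

\begin{nota}
Let $K$ be a finite extension of $\Q_p$, with ring of integers $\cO$, uniformizer $\varpi$ and residue field $\kappa$. Let $l\neq p$ be a prime. The indices $\bar\eta$ and $\bar s$ denote geometric generic and special fibres. We fix $0<r<n$ and put $d=r(n-r)$.
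\end{nota}

A \emph{type of period $b$} is a surjective map $\delta:\{1,\dots,n\}\to\Z/b\Z$. For $i\in\Z/b\Z$, let $\alpha_i(t)$ be the diagonal $n\times n$ matrix whose $k$-th entry is $t$ if $\delta(k)=i$, and $1$ otherwise.

\begin{defi}
Let $\cM$ be the projective $\Z[t]$-scheme of tuples $(F_i)_{i\in\Z/b\Z}$ of points of $\Gr(r,n)$ such that $\alpha_i(t)F_i\subset F_{i+1}$ for all $i$. The \emph{local model} $M$ of type $\delta$ is the $\cO$-scheme obtained by setting $t=\varpi$.
\end{defi}

Up to numbering the coordinates, these are the local models of \cite{RZ} for $GL_n$ and its parahoric subgroups. The Iwahori subgroup corresponds to $b=n$. The generic fibre of $M$ is $\Gr(r,n)$.

Let $\cG$ be the $\Z[t]$-group scheme of tuples $(g_i)$ of elements of $GL_n$ with $\alpha_i(t)g_i=g_{i+1}\alpha_i(t)$. It acts on $\cM$. For each of the $n^2$ matrix positions these equations leave exactly one free parameter, so $\cG$ is open in an affine space over $\Z[t]$, and hence smooth.

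\subsection{Necklaces}\label{para-necklace}

\begin{defi}
A \emph{necklace} is a family $I=(I_i)_{i\in\Z/b\Z}$ of $r$-element subsets of $\{1,\dots,n\}$ such that $I_i\smallsetminus\delta^{-1}(i)\subset I_{i+1}$ for all $i$.
\end{defi}

The coordinate subspaces $F_i=\langle e_k:k\in I_i\rangle$ then define a point $x_I$ of $\cM$ above $t=0$. The special fibre of $M$ is a union of Schubert varieties in a partial affine flag variety, cf.\ \cite{G1}. By the Bruhat decomposition, \emph{every orbit of $\cG_{t=0}$ on $M_{\bar s}$ contains some $x_I$.} The nearby cycles are equivariant, since they commute with smooth base change. It is therefore enough to know their stalks at the $x_I$.

\begin{nota}
Let $\Delta_J$ be the Plücker coordinate indexed by a subset $J$. We write $\cM_I\subset\cM$ and $M_I\subset M$ for the affine open subsets where $\Delta_{I_i}(F_i)\neq0$ for all $i$, and
$$U_I=\{V\in\Gr(r,n):\ \Delta_{I_i}(V)\neq0\text{ for all }i\},$$
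which is a smooth affine scheme over $\Z$.
\end{nota}

Where $t$ is invertible, each $F_i$ is the image of $F_0$ by an invertible diagonal matrix. Thus $F_0$ identifies any fibre of $\cM_I$ at an invertible value of $t$ with $U_I$.

\subsection{Statements}

\begin{theo}\label{theo-stalk}
For every type, every necklace $I$ and every $i$, there is a $\Gal(\bar K/K)$-equivariant isomorphism
$$\bigl(R^i\Psi_M(\Z_l)\bigr)_{x_I}\simeq H^i(U_{I,\bar\kappa},\Z_l).$$
In particular inertia acts trivially on these stalks. As $\Z_l$-modules they are isomorphic to $H^i(U_I(\C),\Z)\otimes\Z_l$.
\end{theo}

\begin{theo}\label{theo-torsion}
Let $l$ be a prime and $e\geq1$. There exist an integer $r$, a type of period $10$ with $n=2r$, a necklace $I$ and a degree $i$ such that, for every $K$ with $p\neq l$, the stalk $\bigl(R^i\Psi_M(\Z_l)\bigr)_{x_I}$ contains an element of order $l^e$.
\end{theo}

\rem A Shimura variety or a Rapoport--Zink space with local model $M$ is étale locally isomorphic to $M$, respectively to a formal completion of it \cite{RZ}. Both theorems therefore apply to it, at every point of the corresponding Kottwitz--Rapoport stratum.

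\medskip

The first theorem rests on the following proposition, which says that the charts behave for nearby cycles as if they were proper.

\begin{prop}\label{prop-proper}
Let $u\in\{\varpi,1\}$ and let $N_I$ be the $\cO$-scheme obtained from $\cM_I$ by setting $t=u$. The natural map
$$R\Gamma_c\bigl(N_{I,\bar s},R\Psi(\Z_l)\bigr)\longrightarrow R\Gamma_c(N_{I,\bar\eta},\Z_l)$$
is an isomorphism.
\end{prop}

\section{Nearby cycles on a chart}\label{sec-stalk}

\subsection{A contracting action}

On $\cM_I$, the subspace $F_i$ has a unique basis of the form
$$e_j+\sum_{k\notin I_i}x^{(i)}_{kj}e_k,\qquad j\in I_i .$$
The functions $t$ and $x^{(i)}_{kj}$ embed $\cM_I$ as a closed subscheme of an affine space, with $x_I$ as origin. The next lemma is the usual contraction by loop rotation, written for the whole family.

\begin{lemm}\label{lem-action}
There is an action of $\Gm$ on $\cM$ which preserves $\cM_I$, and for which $t$ has weight $b$ and all the $x^{(i)}_{kj}$ have positive weights. It preserves each $\cG_{t=0}$-orbit in $M_{\bar s}$.
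\end{lemm}

\begin{proof}
Fix $k$ and lift $\delta(k)$ to an integer $c$. If $i\not\equiv c$, then $k\in I_i$ implies $k\in I_{i+1}$. So there is an integer $\beta$ with $c-b\leq\beta\leq c$ such that, for $c-b<i\leq c$, we have $k\in I_i$ if and only if $i>\beta$. For these $i$ put $\omega_i(k)=\beta-i$, and extend by periodicity. Then
\begin{itemize}
\item $\omega_i(k)<0$ if and only if $k\in I_i$;
\item $\omega_{i+1}(k)-\omega_i(k)$ equals $b-1$ if $i=\delta(k)$, and $-1$ otherwise.
\end{itemize}
Write $\lambda^{\omega_i}$ for the diagonal matrix with entries $\lambda^{\omega_i(k)}$. The second property reads
$$\alpha_i(\lambda^bt)\,\lambda^{\omega_i}=\lambda\cdot\lambda^{\omega_{i+1}}\alpha_i(t),$$
so $\lambda\cdot(t,(F_i))=(\lambda^bt,(\lambda^{\omega_i}F_i))$ defines an action on $\cM$. The weight of $x^{(i)}_{kj}$ is $\omega_i(k)-\omega_i(j)$, which is positive by the first property. Finally, the displayed identity shows that the action normalizes $\cG_{t=0}$. Since it fixes every point $x_J$, it preserves every orbit.
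\end{proof}

\begin{lemm}\label{lem-contract}
The restriction map $R\Gamma(M_{I,\bar s},R\Psi(\Z_l))\to R\Psi(\Z_l)_{x_I}$ is an isomorphism.
\end{lemm}

\begin{proof}
The stabilizer in $\cG_{t=0}$ of a point of $M_{\bar s}$ is the group of units of a finite dimensional algebra, so it is connected. The equivariant sheaves $R^i\Psi(\Z_l)$ are therefore constant on each orbit. Hence $R\Psi(\Z_l)$ is an iterated extension of shifts of constant sheaves on orbits, extended by zero. These are $\Gm$-equivariant by Lemma \ref{lem-action}, and Proposition \ref{app-contract} applies to each of them.
\end{proof}

\subsection{Proof of Proposition \ref{prop-proper} and Theorem \ref{theo-stalk}}

The action above does not preserve the fibre $t=u$. We therefore introduce a variable $z$, and let $C$ be the $\cO[z]$-scheme obtained from $\cM$ by setting
$$t=uz^b .$$
We regard $C$ as an $\cO$-scheme, with charts $C_J$ indexed by the necklaces. Let $j$ be the inclusion of the open subset $z\neq0$. For both values of $u$, the locus $z=0$ in $C_{\bar s}$ is $M_{\bar s}$.

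\begin{lemm}\label{lem-clean}
The complex $R\Psi_C(j_!\Z_l)$ vanishes on $z=0$. Equivalently, $R\Psi_C(j_!\Z_l)\simeq j_!R\Psi(\Z_l)$.
\end{lemm}

\begin{proof}
Let $J$ be any necklace. Use the action that Lemma \ref{lem-action} attaches to $J$, and give $z$ the weight $1$. This action is $\cO$-linear and makes $C_J$ a cone over $\cO$ in the sense of \S\ref{app-cones}. The sheaf $j_!\Z_l$ on the generic fibre is equivariant, and its stalk at the vertex is zero. By Theorem \ref{app-richarz}(i), the stalk of $R\Psi_C(j_!\Z_l)$ at the point $(x_J,z=0)$ is zero.

The pullback of $\cG$ to $\cO[z]$ is smooth and acts on $C$, preserving $z$. By smooth base change, the stalks of $R\Psi_C(j_!\Z_l)$ at two points of one orbit are isomorphic. Every orbit in $z=0$ contains some $x_J$, which proves the lemma.
\end{proof}

Now apply Theorem \ref{app-richarz}(ii) to the cone $C_I$ and the sheaf $j_!\Z_l$. The fibre $z=1$ of $C_I$ is $N_I$, so the action identifies the open subset $z\neq0$ of $C_I$ with $N_I\times\Gm$. By Lemma \ref{lem-clean}, the natural map
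$$R\Gamma_c\bigl((N_I\times\Gm)_{\bar s},R\Psi(\Z_l)\bigr)\longrightarrow R\Gamma_c\bigl((N_I\times\Gm)_{\bar\eta},\Z_l\bigr)$$
is an isomorphism. By smooth base change and the Künneth formula, it is the tensor product of the map of Proposition \ref{prop-proper} with $R\Gamma_c(\Gm,\Z_l)=\Z_l[-1]\oplus\Z_l(-1)[-2]$. This proves the proposition.

\medskip

We turn to the theorem. For $u=\varpi$ we have $N_I=M_I$. For $u=1$ we have $N_I=U_{I,\cO}$, which is smooth, so that $R\Psi(\Z_l)=\Z_l$. Both have generic fibre $U_{I,K}$, and the proposition gives Galois equivariant isomorphisms
$$R\Gamma_c\bigl(M_{I,\bar s},R\Psi(\Z_l)\bigr)\simeq R\Gamma_c(U_{I,\bar K},\Z_l)\simeq R\Gamma_c(U_{I,\bar\kappa},\Z_l).$$
Nearby cycles commute with Verdier duality \cite[\S4]{Il}, so the dual of $R\Psi_M(\Z_l)$ is $R\Psi_M(\Z_l)(d)[2d]$. Dualizing, we get the same isomorphisms with $R\Gamma$ in place of $R\Gamma_c$. Theorem \ref{theo-stalk} now follows from Lemma \ref{lem-contract} and the comparison of étale and singular cohomology for $U_{I,\Q}$. \qed

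\section{Torsion in the stalks}\label{sec-torsion}

Put $a=l^e$. By Theorem \ref{theo-stalk}, the module $H^i(U_{I,\bar\kappa},\Z_l)$ does not depend on $K$. It is thus enough to find an element of order $a$ in it for one prime $p\neq l$.

\begin{nota}
In this section varieties are over $k=\overline{\mathbb F}_p$. The coefficient ring $\Lambda$ is the ring of integers of $\Q_l(\mu_p)$, which is unramified over $\Z_l$. All functors are derived and Tate twists are omitted. We write $\cF\preceq\cF'$ if some shift of $\cF$ is a direct summand of $\cF'$. We denote by $O_c\subset\Mat_a$ the set of $a\times a$ matrices of rank $c$, and by $\Lambda_{O_c}$ its constant sheaf extended by zero. The trace form identifies $\Mat_a$ with its dual, and we put, cf.\ \S\ref{app-fourier},
$$\cQ=\Four(\Lambda_{O_1}).$$
\end{nota}

\subsection{A chart defined by nine minors}\label{para-nine}

Let $m$ be an integer, to be chosen large in Lemma \ref{lem-leaf}, and put $r=4a+3m$. Partition $\{1,\dots,r\}$ into subsets $P,D_1,D_2,D_3$ with $a$ elements and $D_1',D_2',D_3'$ with $m$ elements. Put $J_0=\emptyset$ and, for $s=1,2,3$,
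$$J_{3s-2}=P\cup D_s,\qquad J_{3s-1}=P\cup D_s\cup D_s',\qquad J_{3s}=P\cup D_s' .$$
For $i\in\Z/10\Z$ define
$$I_i=\bigl(\{1,\dots,r\}\smallsetminus J_i\bigr)\cup(r+J_i)\ \subset\ \{1,\dots,2r\}.$$
For each $h\in\{1,\dots,2r\}$, the set of $i$ with $h\in I_i$ is a non-empty proper cyclic interval of $\Z/10\Z$. Let $\delta(h)$ be its last element. Since $I_i\neq I_{i+1}$ for all $i$, the map $\delta$ is a type of period $10$, and $I$ is a necklace for it.

A subspace with $\Delta_{I_0}\neq0$ is the row space of a unique matrix $(1\,|\,Z)$. Its coordinate $\Delta_{I_i}$ is then $\pm\det Z_{J_i}$, where $Z_J$ denotes the principal submatrix on $J$. Thus
$$U_I=\{Z\in\Mat_r:\ Z_{J_1},\dots,Z_{J_9}\text{ are invertible}\}.$$

Let $Y$ be the variety of square matrices $G$ indexed by $P\sqcup D\sqcup D'$, with $|D|=a$ and $|D'|=m$, such that $G$, $G_{P\cup D}$ and $G_{P\cup D'}$ are invertible. Let $\pi:Y\to\Mat_a$ send $G$ to $G_P$. Then $U_I$ is the product of $Y\times_{\Mat_a}Y\times_{\Mat_a}Y$ with an affine space, so that
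\begin{equation}\label{eq-cube}
R\Gamma_c\bigl(\Mat_a,(\pi_!\Lambda)^{\otimes3}\bigr)\preceq R\Gamma_c(U_I,\Lambda).
\end{equation}

\subsection{The rank one summand}

The goal of this subsection is the following statement.

\begin{prop}\label{prop-summand}
For $m$ large enough, $\cQ\preceq\pi_!\Lambda$.
\end{prop}

Let $\cL$ be the direct image with proper supports of $\Lambda$ under
$$\{(F,w,v)\in\Mat_a\times\Mat_{a\times m}\times\Mat_{m\times a}:\ F+wv\in GL_a\}\longrightarrow\Mat_a,\qquad(F,w,v)\mapsto F.$$

\begin{lemm}\label{lem-leaf}
For $m$ large enough, $\cQ\preceq\cL$.
\end{lemm}

\begin{proof}
Let $\iota:GL_a\to\Mat_a$ be the inclusion and put $\mu(w,v)=-wv$. Then $\cL$ is the additive convolution of $\iota_!\Lambda$ and $\mu_!\Lambda$, so
$$\Four(\cL)\simeq\Four(\iota_!\Lambda)\otimes\Four(\mu_!\Lambda).$$
By Fourier inversion it suffices to prove $\Lambda_{O_1}\preceq\Four(\cL)$.

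We begin with the second factor. Integrating over $v$ shows that it is a shift of $\nu_!\Lambda$, where
$$\nu:\{(B,w):Bw=0\}\longrightarrow\Mat_a,\qquad(B,w)\mapsto B.$$
Above $O_c$ the map $\nu$ is a vector bundle of rank $m(a-c)$. The cohomology sheaves of $\nu_!\Lambda$ are therefore the $\Lambda_{O_c}$, placed in the degrees $2m(a-c)$. The obstructions to splitting this complex into its cohomology sheaves lie in the groups $\Ext^{2mh+1}(\Lambda_{O_c},\Lambda_{O_{c+h}})$ for $h\geq1$. The finitely many complexes $R\Hom(\Lambda_{O_c},\Lambda_{O_{c'}})$ are bounded and do not depend on $m$, so these groups vanish for large $m$. Then $\Lambda_{O_1}\preceq\Four(\mu_!\Lambda)$.

It remains to see that $\Lambda\preceq\Four(\iota_!\Lambda)|_{O_1}$. Let $E\to O_1$ be the vector bundle with fibre $\Hom(\im B,k^a)$ at $B$, and let $E^\circ$ be the complement of its zero section. Consider
$$\tau:O_1\times GL_a\longrightarrow E^\circ,\qquad(B,g)\mapsto(B,g|_{\im B}).$$
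This is a Zariski locally trivial fibration, whose fibres are cosets of stabilizers $GL_{a-1}\ltimes\A^{a-1}$ of non-zero vectors. The cohomology of such a fibre is free, and $H^*(GL_a,\Lambda)$ surjects onto it. By Leray--Hirsch, $\tau_*\Lambda$ is a sum of shifts of $\Lambda$. By duality, so is $\tau_!\Lambda$.

The function $\tr(gB)$ is the pullback by $\tau$ of $\theta(B,\varphi)=\tr(\varphi B)$, which is a non-zero linear form on each fibre of $E$. By the projection formula, the direct image with proper supports of $\theta^*\cL_\psi$ from $E^\circ$ to $O_1$ is, up to shift, a summand of $\Four(\iota_!\Lambda)|_{O_1}$. The same direct image taken from $E$ is zero, and taken from the zero section it is $\Lambda$. So the one from $E^\circ$ is $\Lambda[-1]$.
\end{proof}

\begin{lemm}\label{lem-Q}
Let $\rho$ be the projection to $\Mat_a$ of $\{(A,L)\in\Mat_a\times\Pj^{a-1}:A|_L\neq0\}$. Then $\cQ\simeq\rho_*\Lambda[-1]$.
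\end{lemm}

\begin{proof}
The map $B\mapsto L=\im B$ identifies $O_1$ with the complement of the zero section in the bundle $\Hom(k^a,L)$ over $\Pj^{a-1}$. The dual bundle is $\Hom(L,k^a)$, and $\tr(AB)$ is the pairing of $B$ with $A|_L$. Let $\epsilon:\Mat_a\times\Pj^{a-1}\to\Hom(L,k^a)$ be the restriction map, and let $j'$ be the inclusion of the complement of the zero section of its target. By \eqref{eq-punctured}, $\cQ$ is the direct image of $\epsilon^*j'_*\Lambda[-1]$ under the proper projection to $\Mat_a$. As $\epsilon$ is a surjective map of vector bundles, we conclude by smooth base change.
\end{proof}

For $H\in GL_{2a}$, indexed by $P\sqcup D$, put $A(H)=H_P$ and $F(H)=(H^{-1})_D$. Both $A$ and $F$ are smooth maps $GL_{2a}\to\Mat_a$.

\begin{lemm}\label{lem-swap}
We have $A^*\cQ\simeq F^*\cQ$.
\end{lemm}

\begin{proof}
Consider the subbundles $E_1=H(k^P)$ and $E_2=k^D$ of the trivial bundle of rank $2a$ on $GL_{2a}$. Let $W\subset GL_{2a}\times\Pj^{2a-1}$ be the complement of $\Pj(E_1)\cap\Pj(E_2)$, and put $W_i=W\cap\Pj(E_i)$. Write $\rho_0,\rho_1,\rho_2$ for the projections of $W,W_1,W_2$ to $GL_{2a}$.

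For $y\in k^P$ we have $A(H)y=0$ if and only if $Hy\in E_2$. For $y\in k^D$ we have $F(H)y=0$ if and only if $y\in E_1$. So Lemma \ref{lem-Q} and smooth base change give
$$A^*\cQ\simeq\rho_{1*}\Lambda[-1],\qquad F^*\cQ\simeq\rho_{2*}\Lambda[-1].$$
Each $W_i$ is smooth and closed of codimension $a$ in $W$. Its complement is the complement of $\Pj(E_i)$ in $GL_{2a}\times\Pj^{2a-1}$, which is an affine bundle over a $\Pj^{a-1}$-bundle. We get Gysin triangles
$$\rho_{i*}\Lambda[-2a]\longrightarrow\rho_{0*}\Lambda\longrightarrow\bigoplus_{h=0}^{a-1}\Lambda[-2h]\leadsto$$
The powers of the hyperplane class define a map $\bigoplus_{h<a}\Lambda[-2h]\to\rho_{0*}\Lambda$ which splits both triangles. Its cone is therefore isomorphic to $\rho_{1*}\Lambda[-2a]$ and to $\rho_{2*}\Lambda[-2a]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-summand}]
Write a point of $Y$ as
$$G=\begin{pmatrix}H&w_0\\ v_0&\sigma+v_0H^{-1}w_0\end{pmatrix},\qquad H=G_{P\cup D}\in GL_{2a}.$$
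The matrix $G$ is invertible exactly when $\sigma\in GL_m$. The upper left block of $G^{-1}$ is then $H^{-1}+H^{-1}w_0\,\sigma^{-1}v_0H^{-1}$. By Jacobi's identity for complementary minors, $G_{P\cup D'}$ is invertible if and only if
$$(G^{-1})_D=F(H)+wv$$
is invertible. Here $w$ consists of the rows of $H^{-1}w_0$ indexed by $D$, and $v$ of the columns of $\sigma^{-1}v_0H^{-1}$ indexed by $D$. The remaining rows and columns are unconstrained. Hence
$$Y\simeq\{(H,w,v):F(H)+wv\in GL_a\}\times GL_m\times\A^{2am},$$
with $\pi=A(H)$. By proper base change, $\pi_!\Lambda\simeq A_!F^*\cL\otimes R\Gamma_c(GL_m\times\A^{2am},\Lambda)$. The second factor is a sum of shifts of $\Lambda$, so Lemmas \ref{lem-swap} and \ref{lem-leaf} give
$$A_!A^*\cQ\simeq A_!F^*\cQ\preceq A_!F^*\cL\preceq\pi_!\Lambda .$$
Finally, the smooth map $A$ has the section $\varsigma(T)=\left(\begin{smallmatrix}T&1\\1&0\end{smallmatrix}\right)$. The composite of the adjunction maps
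$$\cQ=A_!\varsigma_!\varsigma^!A^!\cQ\longrightarrow A_!A^!\cQ\longrightarrow\cQ$$
is the identity, and $A^!$ is a shift of $A^*$. Thus $\cQ\preceq A_!A^*\cQ$.
\end{proof}

\subsection{Proof of Theorem \ref{theo-torsion}}

\begin{nota}
Put $X=\{(B_1,B_2,B_3)\in O_1^3:\ B_1+B_2+B_3=0\}$.
\end{nota}

The complex $\cQ^{\otimes3}$ is the Fourier transform of the threefold convolution of $\Lambda_{O_1}$, whose stalk at $0$ is $R\Gamma_c(X,\Lambda)$. By Fourier inversion, $R\Gamma_c(\Mat_a,\cQ^{\otimes3})$ is a shift of this stalk. With Proposition \ref{prop-summand} and \eqref{eq-cube} we obtain
$$R\Gamma_c(X,\Lambda)\preceq R\Gamma_c(U_I,\Lambda).$$
Since $U_I$ is smooth, duality shows that each Borel--Moore homology group $H^{BM}_j(X,\Lambda)$ is a direct summand of some $H^i(U_I,\Lambda)=H^i(U_I,\Z_l)\otimes\Lambda$. As $\Lambda$ is free over $\Z_l$, the theorem follows from the next lemma.

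\begin{lemm}
The module $H_{4a}^{BM}(X,\Lambda)$ contains $\Lambda/a\Lambda$.
\end{lemm}

\begin{proof}
Two matrices of rank one with distinct images and distinct kernels have a sum of rank two. So $X$ is the union of the closed subset $X_1$ where the $B_i$ have the same image and the closed subset $X_2$ where they have the same kernel. Transposition exchanges $X_1$ and $X_2$. On their intersection $X_{12}$ the $B_i$ are proportional, so $X_{12}\simeq O_1\times(\A^1\smallsetminus\{0,-1\})$ is irreducible of dimension $2a$.

Let $L$ be the tautological line bundle on $\Pj^{a-1}$, let $x=c_1(L^{-1})$, and let $\mathbb V$ be the total space of $\Hom(k^a,L)^{\oplus2}$. Through $(B_1,B_2)$, the variety $X_1$ is the open subset of $\mathbb V$ where $B_1$, $B_2$ and $B_1+B_2$ are non-zero. It is smooth of dimension $3a-1$, and its complement in $\mathbb V$ has codimension $a$. Therefore
$$H_{4a}^{BM}(X_1,\Lambda)=H^{2a-2}(X_1,\Lambda)=H^{2a-2}(\Pj^{a-1},\Lambda)=\Lambda\,x^{a-1}.$$
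Now $X_{12}$ is the locus in $X_1$ where the tautological map $k^a\to L^{\oplus2}$ has rank at most one. Locally this map is a generic $2\times a$ matrix, so the locus is reduced and has the expected codimension $a-1$. By the Porteous formula \cite[Theorem 14.4]{Fu}, its class is the term of degree $a-1$ of $(1+x)^{-2}$:
$$[X_{12}]=(-1)^{a-1}\,a\,x^{a-1}.$$
The same holds in $X_2$. With suitable generators, the Mayer--Vietoris sequence
$$H_{4a}^{BM}(X_{12},\Lambda)\longrightarrow H_{4a}^{BM}(X_1,\Lambda)\oplus H_{4a}^{BM}(X_2,\Lambda)\longrightarrow H_{4a}^{BM}(X,\Lambda)$$
thus begins with the map $\Lambda\to\Lambda^2$, $1\mapsto(a,a)$. Its cokernel $\Lambda\oplus\Lambda/a\Lambda$ embeds in $H_{4a}^{BM}(X,\Lambda)$.
\end{proof}

\section{The Iwahori case}\label{sec-iwahori}

We now take $b=n$ and $\delta(h)=h$. Necklaces are then the Grassmann necklaces, which index the positroid strata of $\Gr(r,n)$.

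\subsection{Reminders on positroid varieties, after \cite{KLS}}

Represent $V\in\Gr(r,n)$ by an $r\times n$ matrix with columns $v_1,\dots,v_n$, and put $v_{j+n}=v_j$. For $i\in\Z$, lift $I_i$ to a subset $\tilde I_i$ of $\{i,\dots,i+n-1\}$. The \emph{open positroid variety} $\Pi_I^\circ$ is the set of $V$ such that, for all $i$,
$$\tilde I_i=\{j\geq i:\ v_j\notin\langle v_i,\dots,v_{j-1}\rangle\}.$$
It is contained in $U_I$. There is a unique bijection $f:\Z\to\Z$ with $i\leq f(i)\leq i+n$ and $f(i+n)=f(i)+n$ such that
$$\tilde I_i=\{j:\ f^{-1}(j)<i\leq j\}.$$
The variety $\Pi_I^\circ$ is isomorphic to an open Richardson variety in the flag variety of $GL_n$. By \cite{De} it therefore has a filtration by closed subsets, defined over $\Q$, whose strata are products of copies of $\Gm$ and $\A^1$.

\subsection{Description of the stalks}

\begin{prop}\label{prop-positroid}
Over any field, $U_I$ is the product of $\Pi_I^\circ$ with an affine space.
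\end{prop}

\begin{proof}
Call $(i,j)$ an \emph{inversion} if $j\in\tilde I_i$ and $j>f(i)$. We consider inversions up to translation by $(n,n)$, so there are finitely many. On $U_I$, let $c_{ij}$ be the coefficient of $v_j$ in the expansion of $v_{f(i)}$ in the basis $(v_h)_{h\in\tilde I_i}$.

We claim that $\Pi_I^\circ$ is the common zero locus of the $c_{ij}$ attached to inversions. On $\Pi_I^\circ$, since $f(i)\notin\tilde I_i$, the vector $v_{f(i)}$ is spanned by the $v_h$ with $h\in\tilde I_i$ and $h<f(i)$. So these $c_{ij}$ vanish. Conversely, suppose they vanish, and let $h\geq i$ with $h\notin\tilde I_i$. Then $i'=f^{-1}(h)\geq i$ and $v_h\in\langle v_{i'},\dots,v_{h-1}\rangle$. The set $\{j\geq i:v_j\notin\langle v_i,\dots,v_{j-1}\rangle\}$ is thus contained in $\tilde I_i$. Both have $r$ elements, so they are equal.

For an inversion $(i,j)$ we have $0<j-f(i)<n$. Let $\mathbb G_a$ act by the column operation $v_{f(i)}\mapsto v_{f(i)}+\lambda v_j$, repeated periodically. The index $f(i)$ lies in $\tilde I_{i'}$ only for $i<i'\leq f(i)$, and then $j$ lies in $\tilde I_{i'}$ too. So this action preserves $U_I$. It adds $\lambda$ to $c_{ij}$. Up to translation, the only other coefficients that it can change are the $c_{i'j}$ with $i<i'\leq f(i)$, and for these $j-i'<j-i$.

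Order the inversions so that $j-i$ is non-increasing, and let $U^{(s)}\subset U_I$ be the zero locus of the first $s$ functions $c_{ij}$. The $s$-th action preserves $U^{(s-1)}$ and translates the $s$-th function. Hence $U^{(s-1)}\simeq U^{(s)}\times\A^1$, and the proposition follows by induction.
\end{proof}

\begin{coro}\label{coro-iwahori}
At Iwahori level,
$$\bigl(R^i\Psi_M(\Z_l)\bigr)_{x_I}\simeq H^i(\Pi_I^\circ(\C),\Z)\otimes\Z_l .$$
The eigenvalues of geometric Frobenius on $\bigl(R^i\Psi_M(\Q_l)\bigr)_{x_I}$ are powers of $|\kappa|$. The multiplicity of $|\kappa|^{j}$ is
$$h_I^{i,j}=\dim\operatorname{gr}^W_{2j}H^i(\Pi_I^\circ(\C),\Q).$$
\end{coro}

\begin{proof}
By Proposition \ref{prop-positroid} and the proof of Theorem \ref{theo-stalk}, the stalk is the Galois module $H^i(\Pi^\circ_{I,\bar K},\Z_l)$. The long exact sequences of Deodhar's filtration are compatible with the Galois action, with the weight filtration and with the comparison isomorphism. They show that the weights of the cohomology with compact supports are even, and that its piece of weight $2j$ is an iterated extension of copies of $\Q_l(-j)$. We conclude by Poincaré duality.
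\end{proof}

Galashin and Lam \cite{GL} express the numbers $h_I^{i,j}$ through the Khovanov--Rozansky complex of an explicit braid, so the same complex computes the nearby cycles. The necklace $I_i=\{i,\dots,i+r-1\}$ gives the closed orbit of $M_{\bar s}$, which is a single point. For this necklace and $\gcd(r,n)=1$, they prove that
$$\sum_{i,j}h_I^{i,j}\,\mathsf q^{\,j-i/2}\,\mathsf t^{\,(d-i)/2}=(\mathsf q^{1/2}+\mathsf t^{1/2})^{n-1}\,C_{r,n-r}(\mathsf q,\mathsf t),$$
where $C_{r,n-r}$ is the rational $q,t$-Catalan number. By Corollary \ref{coro-iwahori}, this formula gives the rank and the Frobenius eigenvalues of each $R^i\Psi$ at the most singular point of $M$.

\begin{coro}
At Iwahori level in signature $(2,n-2)$, all the stalks of the $R^i\Psi_M(\Z_l)$ are free.
\end{coro}

\begin{proof}
On $\Pi_I^\circ$, the $n'$ non-zero columns fall into $c\geq2$ maximal cyclically consecutive classes of proportional vectors. So $\Pi_I^\circ\simeq\Gm^{n'-c}\times\Pi_c$, where $\Pi_c\subset\Gr(2,c)$ is the locus where any two cyclically consecutive columns are independent. The variety $\Pi_2$ is a point.

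For $c\geq3$, dropping the condition on $(v_c,v_1)$ gives a variety $T\simeq(\Gm\times\A^1)^{c-2}$. The complement of $\Pi_c$ in $T$ is a smooth divisor $S\simeq\Pi_{c-1}\times\Gm$. In the Gysin map $H^{i-2}(S,\Z)(-1)\to H^i(T,\Z)$, the source has weights at most $2i-2$, while the target is free and pure of weight $2i$. This map is therefore zero, and we get exact sequences
$$0\to H^i(T,\Z)\to H^i(\Pi_c,\Z)\to H^{i-1}(\Pi_{c-1}\times\Gm,\Z)\to0 .$$
Freeness follows by induction on $c$.
\end{proof}

\rem The same sequences give the Poincaré polynomial of the stalk in this signature: it is $(1+y)^{n'-2}(1+y+\dots+y^{c-2})$.

\appendix

\section{Reminders on sheaves}

\subsection{Cones}\label{app-cones}

A \emph{cone} over a ring $R$ is the spectrum of a finitely generated $\mathbb N$-graded $R$-algebra whose part of degree zero is $R$. It carries an action of $\Gm$, whose fixed locus is a section $o$ called the vertex.

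\begin{prop}[cf.\ \cite{Br}]\label{app-contract}
Let $\cF$ be a $\Gm$-equivariant constructible sheaf on a cone $Y$ over an algebraically closed field. Then $R\Gamma(Y,\cF)\to\cF_o$ is an isomorphism.
\end{prop}

\begin{theo}[Richarz {\cite[Theorem 3.3]{Ri}}]\label{app-richarz}
Let $Y$ be a cone over $\cO$, and $\cF$ a $\Gm$-equivariant constructible $\Z_l$-sheaf on its generic fibre. Then the following natural maps are isomorphisms:
\begin{itemize}
\item[(i)] $(R\Psi\cF)_{o(\bar s)}\to\cF_{o(\bar\eta)}$;
\item[(ii)] $R\Gamma_c(Y_{\bar s},R\Psi\cF)\to R\Gamma_c(Y_{\bar\eta},\cF)$.
\end{itemize}
\end{theo}

\rem Richarz proves that nearby cycles commute with hyperbolic localization, that is, with restriction to the attractor followed by direct image with proper supports to the fixed locus. For the given action the attractor is $Y$, which gives (ii). For the inverse action it is the vertex, which gives (i). His coefficients are finite; the case of $\Z_l$ follows by derived reduction modulo $l$.

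\subsection{The Fourier transform}\label{app-fourier}

We use the conventions of \S\ref{sec-torsion}. Fix a non-trivial character $\psi:\mathbb F_p\to\Lambda^\times$, with Artin--Schreier sheaf $\cL_\psi$ on $\A^1$. For a vector bundle $E$ of rank $h\geq1$ on a smooth connected variety, put
$$\Four(\cF)=\mathrm{pr}_{E^\vee,!}\bigl(\mathrm{pr}_E^*\cF\otimes\langle\ ,\ \rangle^*\cL_\psi\bigr).$$
This functor commutes with base change, transforms additive convolution with proper supports into tensor product, and satisfies $\Four\circ\Four\simeq(-1)^*[-2h]$, cf.\ \cite[\S1.2]{La}. These facts are formal consequences of proper base change and $R\Gamma_c(\A^1,\cL_\psi)=0$, so they hold with coefficients in $\Lambda$.

Let $i,i'$ be the zero sections of $E,E^\vee$, and $j,j'$ the inclusions of their complements. The transform of the restriction map $\Lambda\to i_*\Lambda$ is a map $i'_*\Lambda[-2h]\to\Lambda$. Since $\Four$ is an equivalence, it generates the rank one module of all such maps. It is therefore the Gysin map up to a unit, and
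\begin{equation}\label{eq-punctured}
\Four(j_!\Lambda)\simeq j'_*\Lambda[-1].
\end{equation}

\end{document}
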